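\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ll}{\mathcal{L}_{\log}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dV}{\dot{V}}
\newcommand{\dW}{\dot{W}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\con}{\mathrm{const}}
\newcommand{\qu}{\mathrm{q}}
\newcommand{\Aar}{A^{\mathrm{ar}}}
\newcommand{\Acr}{A^{\mathrm{cr}}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\supp}{supp}
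\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Covariant radial gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum potential $\Acr$ of the free electromagnetic field is constructed which satisfies $x\cdot\Acr(x)=0$ exactly, in the whole spacetime, together with the Lorenz condition. Unlike Herdegen's almost radial gauge, it involves no auxiliary function and is Lorentz covariant. It belongs to an infrared extension of the free field algebra, which has an essentially unique Poincar\'e invariant commutator and an irreducible positive energy representation in a Hilbert space. The potential may be smeared with non-conserved vector fields behaving like scattered currents, and the adiabatic limit converges strongly. It is the only Lorentz covariant potential linear in the photon variables, so the extension cannot be avoided. If covariance under boosts is dropped, an exactly radial gauge exists already in Herdegen's algebra.
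\end{abstract}

\section{Introduction}\label{int}

Some of the infrared difficulties of electrodynamics depend on the gauge. Herdegen has shown that the classical Dirac field scatters without long-range corrections if $x\cdot A(x)$ decays sufficiently fast in timelike directions \cite{her21}. To use this in quantum theory one needs a quantum potential with the same property. It should act in a Hilbert space, and it should admit smearing with currents which extend to timelike infinity.

The strongest condition of this kind is the radial, or Fock--Schwinger, condition $x\cdot A(x)=0$, which is moreover Lorentz invariant. Its two standard solutions are
\begin{equation}\label{int-two}
 \int_0^1\la x^aF_{ab}(\la x)\,\dm\la\qquad\text{and}\qquad
 -\int_1^\infty\la x^aF_{ab}(\la x)\,\dm\la\,,
\end{equation}
and both have divergent vacuum two-point functions. Finite radial propagators have been obtained by pairing one solution with the other \cite{mms93}, or by subtracting a counterterm \cite{lw96}. These prescriptions give Green functions rather than operators in a Hilbert space.

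Herdegen therefore relaxed the condition \cite{her22}. His almost radial gauge $\Aar$ depends on a function $\rho$ which smears the origin. The product $x\cdot\Aar(x)$ decays as an arbitrarily high power in timelike directions, and is bounded by $\con\,|x|^{-1}$ in the remaining ones. The quantum version belongs to the infrared extension of the free field algebra defined in \cite{her98}. Lorentz transformations change $\rho$, and the convergence of the quantum adiabatic limit is left aside in \cite{her22}. The gauge has since been applied in first order perturbation theory; see the review \cite{her24}.

We show here that the radial condition need not be relaxed. We construct a quantum potential $\Acr$ which is exactly radial, satisfies the Lorenz condition and is Lorentz covariant. It may be smeared with smooth functions of the scattering type considered in \cite{her22}, and the adiabatic limit converges strongly (Theorem \ref{thm-main}). The construction requires a further infrared extension of the algebra (Theorems \ref{thm-form} and \ref{thm-rep}). This is unavoidable: we prove that Lorentz covariance alone, with no gauge condition, singles out $\Acr$ among potentials linear in the photon variables (Theorem \ref{thm-uni}). Our potential gives a meaning to the second expression in \eqref{int-two}, so there is no conflict with the singularity of the first one, discussed in \cite{lw96,her22}. Covariance is understood, as in \cite{her22}, in terms of automorphisms. We implement boosts unitarily only in a reducible representation.

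Several earlier ideas enter the construction. The light cone formalism, and the representation of infrared singular fields by Gaussian integrals of coherent representations, are due to Herdegen \cite{her98,her22}. A Lorentz invariant finite part of the infrared divergent photon scalar product was introduced by Zwanziger \cite{zwa75}, in an indefinite metric theory. We use such a finite part, but only its imaginary part. That covariance selects a gauge for classical conformal primary wave functions was observed by Pasterski and Shao \cite{ps17}; Theorem \ref{thm-uni} is a quantum counterpart of this. A classical phase space enlarged by logarithmic terms appears in \cite{fht23}.

The article is organized as follows. Section \ref{pre} fixes notation, and Section \ref{fqf} describes the extended algebra. Section \ref{crg} contains the main results: the construction of $\Acr$ and its uniqueness. In Section \ref{dis} we compare it with $\Aar$, give two variants within Herdegen's algebra, and prove the quantum adiabatic limit for $\Aar$ itself. Section \ref{out} lists open points. Technical proofs are collected in the Appendix.

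\section{Preliminaries}\label{pre}

We follow the conventions of \cite{her22}. Minkowski space $M$ has signature $(+,-,-,-)$, and a unit of length is fixed. We choose a future-pointing unit timelike vector $t$, write $x=x^0t+\x$, and denote by $|x|$ the corresponding Euclidean norm. Lorentz transformations are proper and orthochronous. Test functions on $M$ are real.

\subsection{Fields on the light cone}

Future-pointing null vectors are denoted by $l$. In calculations we put $l=t+\n$, with $\n$ on the unit sphere. The covariant derivative and the measure on the sphere are $\nabla$ and $\dm\W$. For a vector $X$, let $X_\bot$ be its projection on the plane orthogonal to $t$ and $\n$. Products of such tangent vectors are Euclidean, and we identify tangent vectors with one-forms. The gradient $\p f$ of a function $f(l)$ on the cone is defined modulo multiples of $l$, and $(\p f)_\bot=-\nabla f$.

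A free field is described by a real vector function $\dV(s,l)$, $s\in\mR$, homogeneous of degree $-2$, orthogonal to $l$, and taken modulo multiples of $l$. The dot stands for $\p_s$. The class, which we denote by $V$, is determined by $\dV_\bot$. For square integrable $\dV_\bot$ it is also determined by the \emph{wave function}
\begin{equation}
 h(\w,\n)=\frac1{2\pi}\int_\mR\dV_\bot(s,\n)e^{i\w s}\,\dm s\,,\qquad\w>0\,.
\end{equation}
We often identify $V$ with $h$. The one-photon space $\Hc$ is the Hilbert space of complex tangent fields with the product
\begin{equation}\label{pre-prod}
 (h_1,h_2)=\int\!\!\int_0^\infty\overline{h_1}\cdot h_2\,\frac{\dm\w}{\w}\,\dm\W\,.
\end{equation}

For a vector function $K$ on $M$ we write
\begin{equation}\label{pre-W}
 W(s,l)=\int_MK(x)\,\delta(s-x\cdot l)\,\dm x\,,\qquad u(s,l)=l\cdot W(s,l)\,.
\end{equation}
The function $u$ is homogeneous of degree $0$. The letter $J$ is reserved for smooth, compactly supported, conserved currents. For $K=J$ one has $u=0$, and we put $V_J=W$. By Plancherel's formula,
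\begin{equation}\label{pre-Pl}
 2\Ip(V,V_J)=-\frac1{2\pi}\int\dV_\bot\cdot V_{J\bot}\,\dm s\,\dm\W
\end{equation}
whenever $\dV_\bot$ is square integrable.

\subsection{Poincar\'e transformations}

The natural action of the Poincar\'e group on tensor functions on $M$ is denoted by $T_{z,\Lambda}$. On the cone it takes the form $[T_{z,\Lambda}\dV](s,l)=\Lambda\dV(s-z\cdot l,\Lambda^{-1}l)$. A translation $T_z$ multiplies $h$ by $e^{i\w z\cdot l}$. For a Lorentz transformation $T_\Lambda$ write
\[
 \Lambda^{-1}(t+\n)=\gamma(\n)\big(t+\psi(\n)\big)\,.
\]
Then $\psi$ is a conformal map of the sphere, and by homogeneity
\begin{equation}\label{pre-Lor}
 [T_\Lambda\dV]_\bot(s,\n)=\gamma^{-1}(\dm\psi)^*\dV_\bot\big(s/\gamma,\psi(\n)\big)\,,\qquad
 [T_\Lambda h](\w,\n)=(\dm\psi)^*h\big(\gamma\w,\psi(\n)\big)\,.
\end{equation}
If $\Lambda^{-1}$ is the boost of rapidity $\theta$ along a unit vector $\e$, and $w=\e\cdot\n$, then
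\begin{equation}\label{pre-boost}
 \gamma=1+\theta w+O(\theta^2)\,,\qquad\psi(\n)=\n+\theta\,\nabla w+O(\theta^2)\,.
\end{equation}

\section{Extended free field}\label{fqf}

In the notation of \cite{her22}, the quantum field consists of elements $\{V,V^\qu\}$, linear in $V$, with
\begin{equation}\label{fqf-ccr}
 \big[\{V_1,V^\qu\},\{V_2,V^\qu\}\big]=i\{V_1,V_2\}\,.
\end{equation}
These relations are understood in the Weyl form. The local field $F$ is given by the elements $A(J)=\{V_J,V^\qu\}$, with $\{V_1,V_2\}=2\Ip(V_1,V_2)$. To extend it, one has to specify a larger space of functions $V$ and a symplectic form on it.

\subsection{Test functions}

For $0<\vep<1$, let $\Lc_0^\vep$ be the Fr\'echet space of smooth $\dV_\bot$ with $\int\dV_\bot\,\dm s=0$ and with finite seminorms
\begin{equation}\label{fqf-semi}
 \sup_{s,\n}\,(1+|s|)^{1+\vep+m}\,|\p_s^m\nabla^k\dV_\bot(s,\n)|\,,\qquad m,k\geq0\,.
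\end{equation}
The inequality $|e^{i\w s}-1|\leq2|\w s|^\vep$ and an integration by parts show that in this space
\begin{equation}\label{fqf-h0}
 |h(\w,\n)|\leq q(V)\min(\w^\vep,\w^{-1})\,,
\end{equation}
with a continuous seminorm $q$.

Let $\Cc$ be the space of smooth complex functions on the sphere, modulo constants. For $c\in\Cc$ let $jc$ be the field with
\begin{equation}\label{fqf-j}
 h=e^{-\w}\nabla c\,,\qquad\text{that is}\qquad
 \dV_\bot=\frac{2\nabla\Rp c+2s\,\nabla\Ip c}{1+s^2}\,.
\end{equation}
We define the real Fr\'echet space
\[
 \Ll^\vep=\Lc_0^\vep\oplus j\Cc\,,
\]
and write its elements as $V=V_0+jc$. The unions over $\vep$ are denoted by $\Lc_0$ and $\Ll$. Convergence in these spaces means convergence for some $\vep$, and a map on them is continuous if it is so for each $\vep$.

The subspace $\Lc\subset\Ll$ on which $c$ is real is the extended test function space of \cite{her98,her22}. (The boost generators in the bounds used there supply the operator $s\p_s$, which gives \eqref{fqf-semi}.) For $\Ip c\neq0$ the primitive of $\dV$ grows logarithmically.

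A smooth field belongs to $\Ll^\vep$, with a given $c$, exactly when $\dV_\bot-2s^{-1}\nabla\Ip c$ has finite seminorms \eqref{fqf-semi} on $|s|\geq1$ and
\begin{equation}\label{fqf-pv}
 \lim_{r\to\infty}\int_{-r}^r\dV_\bot\,\dm s=2\pi\nabla\Rp c\,.
\end{equation}
By \eqref{pre-Lor} it follows that $\Ll$ is Poincar\'e invariant. Translations leave $c$ unchanged, and $T_\Lambda$ replaces $c$ by $c\circ\psi$.

\subsection{Symplectic form}

On $\Ll$ both the real and the imaginary part of \eqref{pre-prod} diverge, and their finite parts depend on $t$. This dependence can be cancelled. Let $c_\ell$ be the component of $c$ in the spherical harmonics of degree $\ell$, let $H_\ell=1+\frac12+\dots+\frac1\ell$, and put
\[
 D(c_1,c_2)=\int\nabla\overline{c_1}\cdot\nabla c_2\,\dm\W\,,\qquad
 B(c_1,c_2)=\sum_{\ell\geq1}H_\ell\,D(c_{1\ell},c_{2\ell})\,.
\]
We define
\begin{equation}\label{fqf-form}
 \{V_1,V_2\}=2\Ip\bigg(\lim_{\w_0\searrow0}\Big[\int\!\!\int_{\w_0}^\infty\overline{h_1}\cdot h_2\,\frac{\dm\w}{\w}\,\dm\W+D(c_1,c_2)\log\w_0\Big]-B(c_1,c_2)\bigg)\,.
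\end{equation}

\begin{theorem}\label{thm-form}
Formula \eqref{fqf-form} defines a continuous, nondegenerate, Poincar\'e invariant symplectic form on $\Ll$, which extends the form of \cite{her22} on $\Lc$. Every continuous, Poincar\'e invariant, antisymmetric form which agrees with it on $\Lc_0$ differs from it by a multiple of $\Ip D(c_1,c_2)$, that is, by a change of the unit of length in $\log\w_0$.
\end{theorem}

\begin{proof}
Existence of the limit and continuity follow from \eqref{fqf-h0} and \eqref{fqf-j}. If one argument is in $\Lc_0$, the form equals $2\Ip(h_1,h_2)$. It is therefore nondegenerate, since $\Lc_0$ contains all smooth wave functions with compact support in $\w>0$. If both $c_i$ are real, then $D$ and $B$ do not contribute, and we are left with the principal value integral used in \cite{her22}.

Invariance under translations and rotations is evident. Consider a boost. The integral of a product of two one-forms on the sphere is conformally invariant. Hence, by \eqref{pre-Lor}, the only effect of $T_\Lambda$ on the square bracket in \eqref{fqf-form} is to replace the lower limit of integration by $\w_0\,\gamma\circ\psi^{-1}$. The limit of the bracket thus changes by
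\begin{equation}\label{fqf-anom}
 -\int\log(\gamma\circ\psi^{-1})\,\nabla\overline{c_1}\cdot\nabla c_2\,\dm\W
 =-\theta\int w\,\nabla\overline{c_1}\cdot\nabla c_2\,\dm\W+O(\theta^2)\,.
\end{equation}
On the other hand, $c\circ\psi=c+\theta Zc+O(\theta^2)$ in $\Cc$, where $Z=\nabla w\cdot\nabla$. In Appendix \ref{harm} we verify the identity
\begin{equation}\label{fqf-B}
 B(Zc_1,c_2)+B(c_1,Zc_2)=-\int w\,\nabla\overline{c_1}\cdot\nabla c_2\,\dm\W\,.
\end{equation}
So the $\theta$-derivative of $\{T_\Lambda V_1,T_\Lambda V_2\}$ vanishes at $\theta=0$ for all $V_1,V_2$. By the group property it vanishes for all $\theta$. Uniqueness is also proved in Appendix \ref{harm}.
\end{proof}

Relations \eqref{fqf-ccr} now define a Weyl algebra over $\Ll$ which contains Herdegen's algebra. The Poincar\'e group acts on it by the automorphisms $\alpha_{z,\Lambda}\{V,V^\qu\}=\{T_{z,\Lambda}V,V^\qu\}$.

\subsection{Representations}

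We write $\pi(V)$ for the unitary operator representing $\exp(i\{V,V^\qu\})$.

\begin{theorem}\label{thm-rep}
The Weyl algebra over $\Ll$ has an irreducible representation $\pi$ in a separable Hilbert space with the following properties.
\begin{itemize}
\item[(i)] The map $V\mapsto\pi(V)$ is strongly continuous. The generators $\{V,V^\qu\}$ have a common invariant core $\Dc$, and $V\mapsto\{V,V^\qu\}\Psi$ is linear and continuous for $\Psi\in\Dc$.
\item[(ii)] Translations and rotations are unitarily implemented, and the energy-momentum spectrum lies in the closed future cone.
\item[(iii)] For currents $J$ supported in any fixed bounded region, $\pi$ is equivalent to a multiple of the vacuum representation.
\end{itemize}
\end{theorem}

The proof is given in Appendix \ref{rep}. If irreducibility is not demanded, boosts may be implemented by the usual induction. Let $\Us(z)$ implement translations in $\pi$. On square integrable functions on the Lorentz group, with values in the space of $\pi$, put
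\[
 [\tilde\pi(V)\Psi](\Lambda)=\pi(T_\Lambda^{-1}V)\Psi(\Lambda)\,,\qquad
 [\tilde\Us(z,\Lambda')\Psi](\Lambda)=\Us(\Lambda^{-1}z)\Psi(\Lambda'^{-1}\Lambda)\,.
\]
Then $\tilde\pi$ is strongly continuous, and $\tilde\Us$ implements all $\alpha_{z,\Lambda}$ with positive energy.

\section{Covariant radial gauge}\label{crg}

To define a potential we have to extend the map $J\mapsto V_J$ to non-conserved functions $K$. With the notation \eqref{pre-W}, we put
\begin{equation}\label{crg-VK}
 \dV_K(s,l)=\dW(s,l)+\frac{\p u(s,l)-\p u(0,l)}{s}\,.
\end{equation}
By homogeneity, $l\cdot\p u(s,l)=-s\dot u(s,l)$ and $l\cdot\p u(0,l)=0$, so $l\cdot\dV_K=0$. The formula makes no reference to $t$, hence
\begin{equation}\label{crg-cov}
 V_{T_\Lambda K}=T_\Lambda V_K\,.
\end{equation}

\subsection{Test functions of fast decay}\label{crg-fast}

Let $S^m$ be the space of smooth functions on $M$ with $|\p^\alpha K(x)|\leq\con(\alpha)(1+|x|)^{m-|\alpha|}$, and suppose that $K\in S^{-3-\vep}$. The hyperplane $x\cdot l=s$ is at Euclidean distance $|s|/\sqrt2$ from the origin, so
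\[
 |W(s,l)|\leq\con\int_{\mR^3}\frac{\dm^3y}{(1+|s|+|y|)^{3+\vep}}\leq\frac{\con}{(1+|s|)^\vep}\,.
\]
Differentiation of $W$ in $s$ amounts to differentiation of $K$ in $x^0$. Infinitesimal rotations of $\n$ amount to infinitesimal rotations of $\x$, which preserve $S^m$. Therefore
\begin{equation}\label{crg-West}
 |\p_s^m\nabla^kW|+|\p_s^m\nabla^ku|\leq\con\,(1+|s|)^{-\vep-m}\,,
\end{equation}
with constants bounded by seminorms of $K$. Now
\begin{equation}\label{crg-perp}
 \dV_{K\bot}(s,\n)=\dW_\bot(s,\n)-\frac{\nabla u(s,\n)-\nabla u(0,\n)}{s}\,.
\end{equation}
This is smooth at $s=0$ by Taylor's formula. For $|s|\geq1$ it differs from $s^{-1}\nabla u(0,\n)$ by a function with finite seminorms \eqref{fqf-semi}. Evaluating \eqref{fqf-pv}, we conclude that $K\mapsto V_K$ is a continuous map $S^{-3-\vep}\to\Ll^\vep$, with
\begin{equation}\label{crg-c}
 c_K(\n)=\frac i2\,u(0,\n)-\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{u(s,\n)}{s}\,\dm s\,.
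\end{equation}

For Schwartz functions $\kappa$, $f$ (scalar) and $G$ (vector) we have
\begin{equation}\label{crg-zero}
 V_{x\kappa}=0\,,\qquad V_{\p f}=0\,,\qquad V_{\Box G}=0\,.
\end{equation}
To see the first identity, put $U(s,l)=\int\kappa(x)\delta(s-x\cdot l)\,\dm x$. For $K=x\kappa$ one finds, as in \cite{her22},
\begin{equation}\label{crg-U}
 \dW=-\p U\,,\qquad u=sU\,.
\end{equation}
Thus $u(0,l)=0$, and the two terms in \eqref{crg-VK} cancel. For $K=\p f$ the vector $W$ is proportional to $l$, so $W_\bot=0$ and $u=0$. For $K=\Box G$ one has $W=0$.

\subsection{Test functions of slow decay}\label{crg-slow}

Inside the light cone put $\tau=\sqrt{x^2}$. Let $\Sigma^m$ be the space of smooth complex vector functions $k$, supported in $x^2\geq0$, such that
\begin{equation}\label{crg-Sigma}
 |\p^\alpha k(x)|\leq\con(\alpha,n)\,(1+|x|)^{m-|\alpha|}\Big(\frac{\tau}{1+|x|}\Big)^n\qquad\text{for all }\alpha\text{ and }n\geq0\,.
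\end{equation}
We call $K$ \emph{admissible} if $K=x\kappa+K_2+K_3$, where
\begin{itemize}
\item[--] $\kappa$ is smooth and each of its derivatives is polynomially bounded;
\item[--] $K_2$ is a finite sum of terms $\Rp(e^{i\mu\tau}k)$, with $\mu>0$ and $k\in\Sigma^m$ for some $m$;
\item[--] $K_3\in S^{-3-\vep}$ for some $\vep\in(0,1)$.
\end{itemize}
We say that $K$ is of \emph{scattering type} if, in addition, $\kappa\in S^{-4}$, $\supp\kappa\subset\{x^2\geq0\}$, and $m=-3$. This is the decomposition used in \cite{her22} for currents of particles and of the Dirac field, with the bounds imposed on all derivatives.

Let $g$ be a Schwartz function with $g(0)=1$, and put $K_\delta(x)=g(\delta x)K(x)$. For admissible $K$ this is a Schwartz function. We claim that the limit
\begin{equation}\label{crg-lim}
 V_K=\lim_{\delta\searrow0}V_{K_\delta}
\end{equation}
exists in $\Ll$ and does not depend on $g$.

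We treat the three contributions separately. The first is zero for each $\delta$, by \eqref{crg-zero}. For the third, note that for $0<\beta\leq1$ and $\delta\leq1$
\begin{equation}\label{crg-g}
 |\p^\alpha[g(\delta x)-1]|\leq\con(\alpha)\,\delta^\beta(1+|x|)^{\beta-|\alpha|}\,.
\end{equation}
Hence $K_{3\delta}\to K_3$ in $S^{-3-\vep/2}$, and Section \ref{crg-fast} applies. In particular, \eqref{crg-lim} agrees with the earlier definition. The oscillating contribution is treated in Appendix \ref{osc}.

\subsection{Quantum potential}

For admissible $K$ we define the {\bf covariant radial gauge} by
\begin{equation}
 \Acr(K)=\{V_K,V^\qu\}\,.
\end{equation}

\begin{theorem}\label{thm-main}
The potential $\Acr$ has the following properties.
\begin{itemize}
\item[(i)] In the representation $\pi$ it is an operator-valued tempered distribution on $\Dc$, and in the whole of $M$
\[
 x\cdot\Acr(x)=0\,,\qquad\p\cdot\Acr=0\,,\qquad\Box\Acr=0\,,\qquad\p_a\Acr_b-\p_b\Acr_a=F_{ab}\,.
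\]
\item[(ii)] For admissible $K$ and every Lorentz transformation, $\alpha_{0,\Lambda}[\Acr(K)]=\Acr(T_\Lambda K)$. The commutator of $\Acr$ with itself is a Lorentz invariant numerical distribution.
\item[(iii)] For admissible $K$ and $\delta\searrow0$ one has, in the representation $\pi$ and for every $g$,
\[
 e^{i\Acr(K_\delta)}\to e^{i\Acr(K)}\quad\text{strongly}\,,\qquad
 \Acr(K_\delta)\Psi\to\Acr(K)\Psi\quad\text{for }\Psi\in\Dc\,.
\]
\item[(iv)] If $K$ is conserved and of scattering type, then $\dV_K=\dW$ and $V_K\in\Lc$. In particular, $\Acr(K)=0$ if $K$ does not radiate ($\dW=0$), whatever its charge.
\end{itemize}
\end{theorem}

\begin{proof}
The first statement in (i) follows from Section \ref{crg-fast} and Theorem \ref{thm-rep}. The first three equations are \eqref{crg-zero}. The fourth holds because $u=0$ for $K=J$, so that $\Acr(J)=A(J)$.

The admissible class is Lorentz invariant, and \eqref{crg-cov} passes to the limit \eqref{crg-lim}, as the limit is independent of $g$. With Theorem \ref{thm-form} this gives (ii). Statement (iii) follows from \eqref{crg-lim} and Theorem \ref{thm-rep}.

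For (iv), note that $x\kappa+K_2$ and its first derivatives are supported in $x^2\geq0$ and bounded by $\con(1+|x|)^{-3}$. On the hyperplane $x\cdot l=s$ use the coordinates $v=x^0+\x\cdot\n$ and $x_\bot$. The condition $x^2\geq0$ then reads $|x_\bot|^2\leq sv$, and
\[
 \int_\mR\frac{|s|\,|v|\,\dm v}{(1+|s|+|v|)^3}\leq\con\,.
\]
So the integrals \eqref{pre-W} of $K$ and of $\p_0K$ converge absolutely, with uniform bounds. Let $W_\delta$ and $u_\delta$ be formed with $K_\delta$. By dominated convergence, $W_\delta\to W$ and $\dW_\delta\to\dW$ as distributions, and both limits are bounded functions. Moreover,
\[
 \dot u_\delta(s,l)=\int\p\cdot K_\delta(x)\,\delta(s-x\cdot l)\,\dm x\longrightarrow0
\]
uniformly, since $|\p\cdot K_\delta|\leq\con\,\delta\,|K|$. By \eqref{crg-perp},
\[
 \p_s\big[s(\dV_{K_\delta}-\dW_\delta)_\bot\big]=-\nabla\dot u_\delta\,.
\]
In the limit we find that $s(\dV_K-\dW)_\bot$ does not depend on $s$. As $(\dV_K-\dW)_\bot$ is bounded near $s=0$, it vanishes. Finally, $W$ is bounded, so $\dV_K$ has no $1/s$ tail and $\Ip c_K=0$.
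\end{proof}

Translations move the reference point: the potential $K\mapsto\alpha_{z,1}[\Acr(T_{-z}K)]$ is radial with respect to $z$.

\subsection{Uniqueness}

We now show that neither the gauge nor the space $\Ll$ was a matter of choice. Let $\Hc_>$ be the Fr\'echet space of tangent fields for which the integral \eqref{pre-prod} of $|h|^2$ over $\w\geq\w_0$ is finite for every $\w_0>0$. No condition is imposed at $\w=0$. Both $\Hc$ and $\Ll$ are continuously embedded in $\Hc_>$.

\begin{theorem}\label{thm-uni}
Let $K\mapsto h_K$ be a continuous linear map from smooth, compactly supported vector functions to $\Hc_>$. Suppose that $h_J=V_J$ for conserved $J$, and that $h_{T_\Lambda K}=T_\Lambda h_K$ for all Lorentz transformations. Then $h_K=V_K$ for all $K$.
\end{theorem}

\begin{proof}
The difference $d_K=h_K-V_K$ vanishes for conserved $K$. It intertwines Lorentz transformations, so by continuity it also intertwines their generators, which act on wave functions in the sense of distributions. Let $N_i$ and $R_i$ generate boosts and rotations for an orthonormal basis $\e_i$, and consider the Casimir operator $C=\sum_iN_iR_i$.

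On scalar functions on $M$ we have
\[
 N_i=x^0\frac{\p}{\p x^i}+x^i\frac{\p}{\p x^0}\,,\qquad R_i=\sum_{j,k}\epsilon_{ijk}\,x^j\frac{\p}{\p x^k}\,,
\]
so $C=0$. Therefore $\p\cdot(CK)=C(\p\cdot K)=0$ for every vector function $K$. Thus $CK$ is conserved, and
\begin{equation}\label{uni-C}
 Cd_K=d_{CK}=0\,.
\end{equation}

On wave functions, \eqref{pre-Lor} and \eqref{pre-boost} give
\[
 N_i=n_i\,\w\p_\w+\Lie_{\nabla n_i}\,,\qquad R_i=\Lie_{\e_i\times\n}\,,
\]
where $n_i=\e_i\cdot\n$ and $\Lie$ is the Lie derivative on the sphere. The operator $\sum_i\Lie_{\nabla n_i}\Lie_{\e_i\times\n}$ annihilates scalar functions on the sphere, because on them it is the restriction to the cone of $C$, acting on scalar functions homogeneous of degree $0$. It commutes with the exterior derivative. Since the vector fields are conformal, it also commutes with the Hodge star on one-forms. Each smooth one-form on the sphere equals $\dm f_1+*\dm f_2$, so this differential operator vanishes on one-forms.

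Next, regard $h$ as a function with values in $\mR^3$. Then $R_ih$ is the derivative of $h$ along $\e_i\times\n$, minus $\e_i\times h$. As $\sum_in_i\,\e_i\times\n=0$, we get $\sum_in_iR_ih=-\n\times h$. Altogether,
\[
 Ch=-\n\times\w\p_\w h\,.
\]
By \eqref{uni-C}, $d_K$ does not depend on $\w$. Being square integrable with respect to $\dm\w/\w$ on $\w\geq1$, it vanishes.
\end{proof}

To draw the consequences, note that every $c\in\Cc$ equals $c_K$ for some Schwartz function $K$. Indeed, with $\hat K(p)=\frac1{2\pi}\int K(x)e^{ip\cdot x}\dm x$, formula \eqref{crg-c} reads
\[
 c_K=i\int_0^\infty l\cdot\hat K(\w l)\,\dm\w\,.
\]
Take $\chi\in C_c^\infty((0,\infty)^2)$ with $\int\chi(\w,\w)\,\dm\w=1$. Put $\hat K(p)=-it\,\chi(p^0,|\mathbf p|)\,c(\mathbf p/|\mathbf p|)$ for $p^0\geq0$, and $\hat K(-p)=\overline{\hat K(p)}$. Then $c_K=c$. So $\Ll$ is the smallest space containing $\Lc_0$ and all the $V_K$.

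By density, $\Ip c_K\neq0$ also for some compactly supported $K$, and then $V_K$ lies neither in $\Lc$ nor in $\Hc$. Hence \emph{there is no Lorentz covariant potential, radial or not, given by a continuous linear map into $\Lc$ or into $\Hc$}.

Moreover, \emph{no Lorentz covariant potential of the free field in a Hilbert space admits an invariant vacuum}. More precisely, suppose that $K\mapsto A(K)\Psi_0$ is a distribution with values in a Hilbert space. Suppose also that it intertwines $T_\Lambda$ with a unitary representation, and that $(A(J_1)\Psi_0,A(J_2)\Psi_0)=(V_{J_1},V_{J_2})$. The closed span of the vectors $A(J)\Psi_0$ is then invariant, and embeds isometrically and covariantly in $\Hc$. Projecting $A(K)\Psi_0$ on it, we obtain a covariant map into $\Hc$, which has just been excluded. In contrast to Strocchi's theorem \cite{str67}, translation covariance is not assumed here.

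\subsection{Commutation with local fields}

Let $F[J]$ be the classical radiation field of $J$, so that $[F_{ab}(x),A(J)]=iF[J]_{ab}(x)$. Then, in the sense of distributions,
\begin{equation}\label{crg-com}
 [\Acr_b(x),A(J)]=-i\lim_{r\to\infty}\int_1^r\la x^aF[J]_{ab}(\la x)\,\dm\la\,.
\end{equation}
To show this, we use Theorem \ref{thm-main}(i), which gives $\la x^aF_{ab}(\la x)=\p_\la[\la\Acr_b(\la x)]$. Therefore
\[
 \Acr_b(x)=r\Acr_b(rx)-\int_1^r\la x^aF_{ab}(\la x)\,\dm\la\,.
\]
The first term on the right, smeared with $K$, is $\Acr(K^r)$ with $K^r(x)=r^{-3}K(x/r)$. By \eqref{crg-VK}, $\dV_{K^r}(s,l)=r^{-1}\dV_K(s/r,l)$. So $\{V_{K^r},V_J\}=O(1/r)$ by \eqref{pre-Pl}, which proves \eqref{crg-com}.

By Huygens' principle, $\Acr(K)$ therefore commutes with $A(J)$ whenever $(\la x-y)^2\neq0$ for all $x\in\supp K$, $y\in\supp J$ and $\la\geq1$. Relative to the local field, $\Acr$ thus resembles a string-localized potential \cite{msy06} whose string points away from the origin.

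\section{Radial and almost radial gauges: comparative remarks}\label{dis}

The almost radial gauge is defined in \cite{her22} by $\Aar(K)=\{V^{\mathrm{ar}}_K,V^\qu\}$, where
\begin{equation}\label{dis-ar}
 \dV^{\mathrm{ar}}_K=\dW+\eta\,\dot u+\zeta\,\p u\,,\qquad
 \p\zeta+\dot\eta=0\,,\qquad s\zeta=1+l\cdot\eta\,.
\end{equation}
Here $\zeta$ and $\eta$ are the principal value integrals of $\rho(a)/(s-a\cdot l)$ and $a\rho(a)/(s-a\cdot l)$ over $a\in M$, and $\rho$ is a Schwartz function. This gauge has three features which $\Acr$ lacks. It belongs to the algebra over $\Lc$, it commutes with local fields at timelike separation, and its classical version is a smooth function. We describe two variants of our construction which recover these features, partly or fully. By Theorem \ref{thm-uni}, they cannot be covariant under boosts.

Fix any $\sigma>0$, and an even smooth function $\phi$ supported in $[-\sigma,\sigma]$, with $\phi(0)=1$. The first variant is $A'(K)=\{V'_K,V^\qu\}$, where
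\begin{equation}\label{dis-one}
 \dV'_{K\bot}=\dV_{K\bot}-2\,\frac{1-\phi(s)}{s}\,\nabla\Ip c_K\,.
\end{equation}
The passage from $V_K$ to $V'_K$ is a continuous projection of $\Ll$ on $\Lc$, which commutes with rotations. Hence \emph{$A'$ is an exactly radial gauge in Herdegen's algebra}. It has properties (i), (iii) and (iv) of Theorem \ref{thm-main}, and is covariant under rotations.

Timelike commutativity holds for $A'$ with the arbitrarily small margin $\sigma$. Namely, $[A'(K),A(J)]=0$ if $\supp J$ lies in the past cone of a point $b$ and $\supp K$ in the future cone of $b+\sigma t$, and likewise with time reversed. By \eqref{crg-lim} it suffices to check this for Schwartz $K$, when
\[
 \dV'_{K\bot}=\dW_\bot-\frac{\nabla u(s,\n)-\phi(s)\nabla u(0,\n)}{s}\,.
\]
The function $W$ is supported in $s\geq b\cdot l+\sigma$. If $\nabla u(0,\n)\neq0$, then $b\cdot l\leq-\sigma$. So $\dV'_K$ is supported in $s\geq b\cdot l$, while $V_J$ is supported in $s\leq b\cdot l$, and \eqref{pre-Pl} vanishes.

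The second variant $A''$ is given by \eqref{dis-ar} with
\[
 \zeta=\frac{1-\phi(s/l^0)}{s}\,,\qquad\eta=-\frac{\phi(s/l^0)}{l^0}\,t\,.
\]
These smooth functions satisfy both identities in \eqref{dis-ar}. The three features above follow, exactly as in \cite{her22}, from those identities, from the smoothness and $1/s$ decay of $\zeta$ and $\eta$, and from the fact that \eqref{dis-ar} does not enlarge the support of $W$. For $K=x\kappa$, formulas \eqref{crg-U} turn \eqref{dis-ar} into
\begin{equation}\label{dis-rad}
 \eta\,\p_s(sU)+(l\cdot\eta)\,\p U\,.
\end{equation}
With the present $\eta$, this vanishes if $U$ is supported in $|s|\geq\sigma$. Thus the timelike decay of $x\cdot\Aar(x)$ is replaced by
\[
 x\cdot A''(x)=0\qquad\text{for}\qquad|x^0|>|\x|+\sigma\,.
\]

Finally, \emph{the convergence stated in Theorem \ref{thm-main}(iii) holds also for $\Aar$ and $A''$, if $K$ is of scattering type}. Indeed, in both cases
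\[
 |\p_s^m\nabla^k\zeta|+|\p_s^m\nabla^k\eta|\leq\con\,(1+|s|)^{-1-m}\,.
\]
For $\Aar$ this holds because $\zeta$ and $\eta$ are Hilbert transforms in $s$ of Schwartz functions depending smoothly on $\n$. By \eqref{crg-West}, the seminorms \eqref{fqf-semi} of \eqref{dis-ar} are then bounded by seminorms of $K$ in $S^{-3-\vep}$. Also, \eqref{dis-ar} vanishes for $K=\Box G$. These are the only facts used in Section \ref{crg-slow} and Appendix \ref{osc} for $K_3$ and $K_2$. For the remaining term, $g(\delta x)\kappa\to\kappa$ in $S^{-3-\vep}$ by \eqref{crg-g}. The estimate \eqref{crg-West}, applied to $U$, then shows that \eqref{dis-rad} converges in the seminorms \eqref{fqf-semi}. So the test functions converge in $\Lc$, and Theorem \ref{thm-rep} applies.

\section{Outlook}\label{out}

For the free field, the exact radial condition is compatible with Lorentz covariance, a positive metric and positive energy. An invariant vacuum is then excluded. We have not decided whether boosts can be implemented in an \emph{irreducible} positive energy representation with the continuity property of Theorem \ref{thm-rep}; compare the question raised for $\Lc$ in \cite{her98}.

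We have also not considered the interacting theory. The radial part $x\kappa$ of a current drops out of $\Acr(K)$ before the adiabatic limit is taken. It would be interesting to repeat in this gauge the perturbative construction reviewed in \cite{her24}, where it would remove the dependence on $\rho$.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section*{Appendix}

\subsection{Invariant forms}\label{harm}

We first prove \eqref{fqf-B}. Both sides are continuous Hermitian forms, so it suffices to take real spherical harmonics $a,b$ of degrees $\ell\leq\ell'$. Put $\la=\ell(\ell+1)$, $\la'=\ell'(\ell'+1)$ and $I=\int wab\,\dm\W$. We use $\Delta w=-2w$ and the identity $2\nabla f_1\cdot\nabla f_2=\Delta(f_1f_2)-f_1\Delta f_2-f_2\Delta f_1$. They give
\begin{gather*}
 \int(Za)\,b\,\dm\W=\tfrac12(2+\la-\la')I\,,\qquad
 \int a\,Zb\,\dm\W=\tfrac12(2+\la'-\la)I\,,\\
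 \int w\,\nabla a\cdot\nabla b\,\dm\W=\tfrac12(\la+\la'-2)I\,.
\end{gather*}
Now $I=0$ unless $\ell'=\ell+1$. In that case the three integrals equal $-\ell I$, $(\ell+2)I$ and $\ell(\ell+2)I$, respectively. Hence
\begin{equation}\label{harm-rec}
 B(Za,b)+B(a,Zb)=-(\ell+1)(H_{\ell+1}-H_\ell)\,\ell(\ell+2)I\,,
\end{equation}
with $H_0=0$. Since $(\ell+1)(H_{\ell+1}-H_\ell)=1$, this is \eqref{fqf-B}.

We turn to the uniqueness in Theorem \ref{thm-form}. Let $\beta$ be the difference of two forms as in the theorem. As $T_{-z}V-V\in\Lc_0$, the functional $\beta(V,\cdot)$ on $\Lc_0$ is translation invariant. Suppose that $V_0\in\Lc_0$ has a compactly supported primitive $V_0(s,\n)$. The function $r^{-1}V_0(s/r,\n)-V_0(s,\n)$ is the $s$-derivative of a compactly supported field, so the functional annihilates it. But the seminorms \eqref{fqf-semi} of the field $r^{-1}V_0(s/r,\n)$ are $O(r^{\vep-1})$ for $r\to\infty$. Thus $\beta(V,V_0)=0$. Cutting off the decaying primitive approximates any element of $\Lc_0^\vep$ by such fields in $\Lc_0^{\vep/2}$. Therefore $\beta(V_1,V_2)$ depends only on $c_1$ and $c_2$.

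Separating real and imaginary parts of the $c_i$, we obtain four continuous, Lorentz invariant bilinear forms on real functions modulo constants. By rotation invariance, each has the shape of $B$, with some coefficients $\beta_\ell$ in place of $H_\ell$. The calculation \eqref{harm-rec} and boost invariance give $\beta_{\ell+1}=\beta_\ell$ for $\ell\geq1$. So each of the four forms is a multiple of $D$, and antisymmetry leaves $\beta=\con\,\Ip D$.

\subsection{Construction of the representation}\label{rep}

Here we prove Theorem \ref{thm-rep}. Let $\Fc$ be the Fock space over $\Hc$, with the Poincar\'e representation $\Us_0$. Its Weyl operators satisfy $\pi_0(h_1)\pi_0(h_2)=e^{-\frac i2\{h_1,h_2\}}\pi_0(h_1+h_2)$.

Let $\Hc'$ be the space of $h\in\Hc$ such that $\w^{-\vep}h\in\Hc$ for some $\vep>0$. It contains $\Lc_0$, by \eqref{fqf-h0}. Let $\Cc_m$ be the completion of $\Cc$ in the Sobolev norm of order $m$, regarded as a real Hilbert space. Formula \eqref{fqf-form} extends to
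\[
 \Mc=\Hc'\oplus j\Cc_2\,.
\]
Translations and rotations preserve $\Mc$ and the form, since $(T_z-1)j\xi\in\Hc'$ for $\xi\in\Cc_2$.

The embedding $\Cc_4\subset\Cc_2$ is Hilbert--Schmidt, as $\sum_\ell(2\ell+1)\ell^{-4}<\infty$. So there is a centered Gaussian measure $\nu$ on $\Cc_2$ with Cameron--Martin space $\Cc_4$. We use the following standard facts \cite{bog98,dg13}. The measure $\nu$ is quasi-invariant and ergodic under translations by the dense subspace $\Cc\subset\Cc_4$; we write $\varrho_c(\xi)=\dm\nu(\xi-c)/\dm\nu(\xi)$. The space $L^2(\nu)$ is a Fock space. For $c\in\Cc_4$ and a continuous real linear functional $p$ on $\Cc_2$, the operator
\begin{equation}\label{rep-S}
 [S(c,p)f](\xi)=\varrho_c(\xi)^{1/2}e^{ip(\xi-c/2)}f(\xi-c)
\end{equation}
is the Fock--Weyl operator of a one-particle vector which depends linearly and continuously on $(c,p)$.

Consider functions $\Psi:\Mc\to\Fc$ such that
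\begin{equation}\label{rep-eq}
 \Psi(y+h)=e^{-\frac i2\{y,h\}}\pi_0(-h)\Psi(y)\,,\qquad y\in\Mc\,,\ h\in\Hc'\,.
\end{equation}
By the Weyl relations this condition is consistent, and the values $\Psi(j\xi)$ may be prescribed freely. Our Hilbert space consists of those $\Psi$ for which $\xi\mapsto\Psi(j\xi)$ belongs to $L^2(\nu;\Fc)=\Fc\otimes L^2(\nu)$. For $V=V_0+jc\in\Ll$, a rotation $R$, and $y\in\Hc'+j\xi$, put
\begin{align*}
 [\pi(V)\Psi](y)&=\varrho_c(\xi)^{1/2}e^{-\frac i2\{V,y\}}\Psi(y-V)\,,\\
 [\Us(z,R)\Psi](y)&=\Us_0(z,R)\,\Psi(T_{z,R}^{-1}y)\,.
\end{align*}
These operators preserve \eqref{rep-eq}. They are unitary, since $\nu$ is rotation invariant and translations do not change $\xi$. Substitution shows that $\Us$ is a representation, and that
\[
 \pi(V_1)\pi(V_2)=e^{-\frac i2\{V_1,V_2\}}\pi(V_1+V_2)\,,\qquad
 \Us(z,R)\pi(V)\Us(z,R)^*=\pi(T_{z,R}V)\,.
\]

\emph{Continuity.} Setting $y=j\xi$ and using \eqref{rep-eq}, we find
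\begin{equation}\label{rep-ten}
 \pi(V)=\pi_0(V_0)\otimes S(c,p)\,,\qquad p(\xi)=\tfrac12\{j\xi,V+V_0\}\,.
\end{equation}
The triple $(V_0,c,p)\in\Hc\oplus\Cc_4\oplus\Cc_2^*$ depends linearly and continuously on $V$. So $\pi(V)$ is a Fock--Weyl operator of a vector with the same property. This gives (i), with $\Dc$ the space of finite particle vectors of the Fock space $\Fc\otimes L^2(\nu)$.

\emph{Spectrum.} By \eqref{rep-eq}, a translation acts in the fiber over $\xi$ as
\begin{equation}\label{rep-U}
 e^{-\frac i2\{y,T_{-z}y-y\}}\,\Us_0(z)\,\pi_0(y-T_{-z}y)\,,\qquad y=j\xi\,,
\end{equation}
which is strongly continuous in $z$. Let $y'\in\Hc$ be the restriction of $y$ to $\w\geq\w_0$. With $y'$ in place of $y$, expression \eqref{rep-U} equals $\pi_0(y')^*\Us_0(z)\pi_0(y')$, whose spectrum lies in the closed future cone. For $\w_0\searrow0$ these operators converge strongly to \eqref{rep-U}, because $|e^{-i\w z\cdot l}-1|\leq\con\,\w$. The spectrum condition says that $\int f(z)\Us(z)\,\dm z=0$ for Schwartz functions $f$ with $\hat f$ supported outside the cone. By dominated convergence it passes to the limit, and then to the integral over $\xi$. This proves (ii).

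\emph{Local equivalence.} If $J$ is supported in $|x^0|+|\x|\leq r$, then $V_J$ is supported in $|s|\leq r$. Modify the functions $1/(1+s^2)$ and $s/(1+s^2)$ in \eqref{fqf-j} outside this interval, so that they become smooth compactly supported functions with zero integral. This turns $j\xi$ into a vector $y_\xi\in\Hc$, continuous in $\xi$. By \eqref{pre-Pl}, $\{j\xi,V_J\}=\{y_\xi,V_J\}$. Thus, by \eqref{rep-ten}, $\pi(V_J)$ acts in the fiber over $\xi$ as $\pi_0(y_\xi)^*\pi_0(V_J)\pi_0(y_\xi)$. This proves (iii).

\emph{Irreducibility.} For $c\in\Cc$ and $r>1$, the wave function
\[
 h_r=\frac{e^{-\w}-e^{-r\w}}{\log r}\,\nabla c
\]
belongs to $\Lc_0$. For $r\to\infty$ one has $\|h_r\|^2=O(1/\log r)$ and $\{j\xi,h_r\}\to2\Ip D(\xi,c)$. By \eqref{rep-ten}, $\pi(h_r)$ converges strongly to multiplication by $e^{2i\Ip D(\xi,c)}$. These functions generate $L^\infty(\nu)$. Hence the von Neumann algebra of $\pi$ contains $1\otimes L^\infty(\nu)$, and then also $\pi_0(V_0)\otimes1$ for all $V_0\in\Lc_0$. Since $\Lc_0$ is dense in $\Hc$, an operator in the commutant is multiplication by a scalar function of $\xi$. This function is invariant under translations by $\Cc$, so it is constant by ergodicity.

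\subsection{Oscillating terms}\label{osc}

We prove the existence of the limit \eqref{crg-lim} for $K=\Rp(e^{i\mu\tau}k)$, $k\in\Sigma^m$. Inside the light cone,
\[
 |\p^\alpha\tau^{\pm1}|\leq\con\,|x|^{|\alpha|}\tau^{\pm1-2|\alpha|}\,.
\]
Together with \eqref{crg-Sigma} this has two consequences. First, $e^{i\mu\tau}k$ is smooth, and each of its derivatives is bounded by $(1+|x|)^m$ times a seminorm of $k$. Second, the operator
\[
 Pk=\frac{i}{\mu\tau}\,(2x\cdot\p+3)k+\frac1{\mu^2}\,\Box k
\]
maps $\Sigma^m$ continuously into $\Sigma^{m-1}$. Since $\p\tau=x/\tau$ and $\Box\tau=3/\tau$, we have
\begin{equation}\label{osc-id}
 e^{i\mu\tau}k=e^{i\mu\tau}Pk-\mu^{-2}\,\Box(e^{i\mu\tau}k)\,.
\end{equation}

Put $k_\delta=g(\delta x)k$. All the functions $e^{i\mu\tau}P^Nk_\delta$ are Schwartz. So \eqref{osc-id} and \eqref{crg-zero} give, for every $N$,
\[
 V_{K_\delta}=V_{K_{\delta,N}}\,,\qquad K_{\delta,N}=\Rp\big(e^{i\mu\tau}P^Nk_\delta\big)\,.
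\]
Let $q$ be a continuous seminorm on $\Ll^\vep$. By Section \ref{crg-fast}, there is $n$ such that for all Schwartz $G$
\[
 q(V_G)\leq\con\max_{|\alpha|\leq n}\sup_x\,(1+|x|)^{n+4}|\p^\alpha G(x)|\,.
\]
Choose $N\geq m+n+5$. By \eqref{crg-g}, $k_\delta\to k$ in $\Sigma^{m+1}$, so $P^Nk_\delta\to P^Nk$ in $\Sigma^{-n-4}$. Hence $K_{\delta,N}$ converges in the norm on the right-hand side, to a limit independent of $g$. It follows that $V_{K_\delta}$ is Cauchy with respect to $q$, and that the difference of the families formed with two functions $g$ tends to zero with respect to $q$. As $q$ is arbitrary and $\Ll^\vep$ is complete, the claim follows.

\end{document}
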